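\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bfm}{\mathbf{m}}
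\newcommand{\Mbar}{\overline{M}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[$K$-theoretic crepant transformation]{The $K$-theoretic Crepant Transformation Conjecture for the Grassmannian Flop in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $K$-theoretic Gromov--Witten classes of the two sides of a Grassmannian flop, twisted by a suitable determinant, are expansions of the same rational functions of the Novikov variable in every genus. The leading term gives the cohomological statement and the polylogarithm formula conjectured by D\"anzer and Schuler. Without the twist, analytic continuation fails already for an ordinary flop of a projective fourfold.
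\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Lutz, Shafi and Webb \cite[Thm 1.2.1]{LSW} proved that the genus-zero equivariant Gromov--Witten theories of the two sides $X_+$ and $X_-$ of a Grassmannian flop agree after analytic continuation along a suitable path. We lift this from cohomology to $K$-theory and from genus zero to all genera. Stated loosely, Theorem \ref{thm:main} says the following.
\begin{equation}\label{eq:informal}\tag{$\dagger$}
\parbox{\dimexpr\linewidth-5em}{After twisting by a determinant, the $K$-theoretic Gromov--Witten classes of $X_+$ and $X_-$ are the expansions at $Q=0$ and $Q=\infty$ of one rational function of the Novikov variable $Q$.}
\end{equation}
Three comments will put this in context.

First, \eqref{eq:informal} is an identity in the Grothendieck ring of $\Mbar_{g,m}$, equivariant for the torus and for permutations of the markings. No path has to be chosen, and the insertions on the two sides are matched by a closed formula. The lowest-order term of the identity is the cohomological conjecture in all genera, at the level of cycles (Corollary \ref{cor:chow}).

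Second, the statement one would most like to have is \eqref{eq:informal} for the ordinary quantum $K$-theory of Givental and Lee, with no twist. That statement is false. Theorem \ref{thm:false} exhibits a genus-zero series for which the unit circle is a natural boundary.

Finally, our proof uses no contour integrals. We send the equivariant parameters to infinity along a one-parameter subgroup for which the weights of the flop come in dual pairs. At each order of the resulting expansion, the comparison reduces to the $q$-binomial theorem and Serre duality. A properness argument then shows that only finitely many orders occur.

\subsection{Theorem statement}\label{sec:statement}
Fix $0<k<n$. Let $K=(\CC^*)^{2n}$, with basic characters $\lambda_a,\sigma_a$ for $1\le a\le n$, and let $F_K=\QQ(\lambda,\sigma)$. Write $\CC^n_\lambda=\sum_a\lambda_a$ and $\CC^n_\sigma=\sum_a\sigma_a$, and put
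\[
s_a=\sigma_a/\lambda_a,\qquad \nu=s_1\cdots s_n .
\]
The group $GL(k)$ acts on $\Hom(\CC^k,\CC^n_\lambda)\oplus\Hom(\CC^n_\sigma,\CC^k)$. Let $X_+$ be the quotient of the locus where the first map is injective, and $X_-$ the quotient of the locus where the second is surjective. This is the flop of \cite{DoS}. The representation $\CC^k$ gives a bundle $S$ on $X_\pm$, with $K$-theoretic Chern roots $P=(P_1,\dots,P_k)$. The degree of a stable map $\varphi$ is $d=-\deg\varphi^*S$, so that $\pm d\ge0$ on $X_\pm$.

For a perfect complex $A$ put $\sdet A=(-1)^{\rk A}\det A$. Fix any integer $\ell$. We twist the virtual structure sheaf \cite{Lee} by a level structure in the sense of \cite{RZ}, taken with this sign:
\begin{equation}\label{eq:twist}
\begin{gathered}
\hO=\cO^{\vir}\otimes\sdet(R\pi_*\varphi^*R)^{-1},\\
R=\Hom(\CC^n_\sigma,S)-kS+(1-\ell)\det S+\ell(\det S)^{-1}.
\end{gathered}
\end{equation}
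Here $\pi$ is the universal curve.

Let $\Delta(P)=\prod_{i<i'}(P_{i'}-P_i)$ and $(x;q)_d=\prod_{r\ge0}(1-q^rx)/(1-q^{r+d}x)$. For $\bd\in\ZZ^k$ write $|\bd|=\sum d_i$ and $q^{\bd}P=(q^{d_i}P_i)_i$. To a symmetric Laurent polynomial $p$ we attach the series
\begin{equation}\label{eq:I}
I^\pm_p=\sum_{\pm d_i\ge0}(q^\ell Q)^{|\bd|}\,p(q^{\bd}P)\,\frac{\Delta(q^{\bd}P)}{\Delta(P)}\prod_{i=1}^k\prod_{a=1}^n\frac{(P_i/\sigma_a;q)_{d_i}}{(qP_i/\lambda_a;q)_{d_i}}.
\end{equation}
For a rational function of $q$, let $[\,\cdot\,]_+$ be the Laurent polynomial whose removal leaves a function regular at $0$ and vanishing at $\infty$. As in \cite{LSW}, we compare the two theories at the points selected by the $I$-functions, which here are
\[
\bt^\pm(q)=[(1-q)(I^\pm_1-1)]_+ .
\]
Counting degrees in $q$ shows that $\bt^+=0$ for $0\le\ell\le n-k-1$ and that $\bt^-=0$ for $2\le\ell\le n-k+1$.

Let $\bfm=(m_1,\dots,m_r)$ have sum $m$, with $2g-2+m>0$. Put $\fS_{\bfm}=\prod\fS_{m_j}$ and $\Mbar_{g,\bfm}=[\Mbar_{g,m}/\fS_{\bfm}]$. For classes $\alpha=(\alpha_1,\dots,\alpha_r)$ on $X_\pm$ define
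\[
\Omega^\pm_{g,\bfm}(\alpha)=\sum_{d,N}Q^d\,\st_*\Big(\hO\cdot\boxtimes\ev^*\alpha\cdot\boxtimes_{i=1}^N\bt^\pm(L_i)\Big)\in\big(K^0(\Mbar_{g,\bfm})\otimes F_K\big)\llbracket Q^{\pm1}\rrbracket .
\]
The map $\st$ is the stabilization on $[\Mbar_{g,m+N}(X_\pm,d)/\fS_{\bfm}\times\fS_N]$. The class $\alpha_j$ is inserted at $m_j$ markings, and the $L_i$ are the cotangent lines at the last $N$ markings. Section \ref{sec:background} explains the product $\boxtimes$ and the pushforward.

It remains to match the insertions. The classes
\[
p_\mu=\frac{\det\big(P_i^{\mu_j}\big)_{i,j}}{\Delta(P)\,(P_1\cdots P_k)^\ell},\qquad 0\le\mu_1<\dots<\mu_k\le n-1,
\]
form a basis of both $K^0_K(X_+)$ and $K^0_K(X_-)$. Define a linear map $\Phi$ from the first to the second, depending on $Q$, as follows. If $\mu_1>0$, then $\Phi(p_\mu)=p_\mu$. If $\mu_1=0$, then $\Phi(p_\mu)$ is obtained by replacing the entries $P_i^0$ of the first column with
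\begin{equation}\label{eq:Phi}
1-\frac{1}{1-Q}\prod_{a=1}^n(1-P_i/\lambda_a).
\end{equation}

\begin{theorem}\label{thm:main}
For all $k,n,\ell,g,\bfm$ as above and all $\alpha_j\in K^0_K(X_+)$, the series
\[
\Omega^+_{g,\bfm}(\alpha_1,\dots,\alpha_r)\qquad\text{and}\qquad\Omega^-_{g,\bfm}(\Phi\alpha_1,\dots,\Phi\alpha_r)
\]
are the expansions at $Q=0$ and $Q=\infty$ of a single element of $K^0(\Mbar_{g,\bfm})\otimes F_K(Q)$. Its poles lie at points where $Q$ or $Q/\nu$ is a root of unity.
\end{theorem}

The map $\Phi$ is the $k$th exterior power of a matrix with determinant $(\nu-Q)/(1-Q)$, so it is invertible for $Q\ne1,\nu$. Its values at $Q=\infty$ and $Q=0$ are the identifications given by two adjacent windows of \cite{DoS}.

For the cohomological statement, let $H_1,\dots,H_k$ be the equivariant Chern roots of $S^\vee$, and let $\bar p_1,\dots,\bar p_m$ be Schur polynomials in the $H_i$ whose partitions fit in a $k\times(n-k)$ rectangle. Put
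\[
\overline\Omega{}^\pm_{g,m}(\bar p_1,\dots,\bar p_m)=\sum_d\big((-1)^{n-k+1}Q\big)^d\,\st_*\Big(\prod_i\ev_i^*\bar p_i\cap[\Mbar_{g,m}(X_\pm,d)]^{\vir}\Big).
\]

\begin{corollary}\label{cor:chow}
The two series $\overline\Omega{}^\pm_{g,m}(\bar p_1,\dots,\bar p_m)$ are expansions of a single polynomial in $1/(1-Q)$, with coefficients in the Chow ring of $\Mbar_{g,m}$ over the field of equivariant parameters.

In particular, let $k=1$ and $F_g=\sum_{d>0}((-1)^nQ)^d\int_{[\Mbar_{g}(X_+,d)]^{\vir}}1$. For $2g-2+m>0$, the series $(Q\partial_Q)^mF_g$ is a finite linear combination of $\Li_0(Q),\Li_{-1}(Q),\dots$ with coefficients polynomial in the equivariant parameters. Up to an additive constant, it has parity $(-1)^m$ under $Q\mapsto Q^{-1}$ combined with $\lambda_a\leftrightarrow\sigma_a^{-1}$.
\end{corollary}

In genus zero the corollary identifies the big quantum products of $X_+$ and $X_-$. Comparing the fundamental solutions at $Q=0$ and $Q=\infty$ then gives a symplectic isomorphism as in \cite{LSW}. The second paragraph is Conjecture A of D\"anzer and Schuler \cite{DaS}, with the parity read modulo constants. This reading is necessary, since $(Q\partial_Q)^3F_0=Q/(1-Q)$ for $n=2$.

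We now remove the twist. Let $Z=\PP(\cO(-1,-1)^{\oplus2}\oplus\cO)$ be the projective completion of $\cO(-1,-1)^{\oplus2}\to\PP^1\times\PP^1$. Let $\beta$ be the class of $\PP^1\times\mathrm{pt}$ in the zero section, and let $D\subset Z$ be the preimage of $\mathrm{pt}\times\PP^1$. The class $\beta$ spans the ray of an ordinary flop, which is a family of Grassmannian flops with $(k,n)=(1,2)$. For $e\geq 1$ put
\[
\kappa(e)=\sum_{\substack{0<m<e\\ \gcd(m,e)=1}}\Big(\frac m2-\frac{m\overline m-1}{e}\Big),\qquad\text{where }0<\overline m<e\text{ and }m\overline m\equiv1\bmod e .
\]

\begin{theorem}\label{thm:false}
For $d>0$ the untwisted, nonequivariant three-point invariant of $Z$ is
\[
\chi\big(\Mbar_{0,3}(Z,d\beta),\cO^{\vir}\otimes\ev_1^*\cO_D\big)=\frac{d(3d-1)}2+2\sum_{e\mid d}\Big(\frac de\Big)^2\kappa(e).
\]
The generating series $Q+6Q^2+13Q^3+26Q^4+35Q^5+\cdots$ has the unit circle as a natural boundary.
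\end{theorem}

\begin{remark}
If $n-k\ge3$ and $2\le\ell\le n-k-1$, then $\bt^+=\bt^-=0$ and Theorem \ref{thm:main} involves no auxiliary markings. For $n-k\le2$ we do not obtain a statement with both inputs zero. We also do not classify the levels for which rationality holds, and we do not treat other nonabelian wall crossings.
\end{remark}

\subsection{Relationship to other work}
In cohomology, the genus-zero theorem for Grassmannian flops is due to \cite{LSW} and to Priddis--Shoemaker--Wen \cite{PSW}, following the toric case \cite{CIJ}. Higher genus was treated for simple flops by Iwao--Lee--Lin--Wang \cite{ILLW}, and for the projective local models of Grassmannian flops by Chen--Tseng \cite{CT}. D\"anzer--Schuler \cite{DaS} proved their conjecture for two specializations of the equivariant parameters. The quantum cohomology of the fourfold in Theorem \ref{thm:false} is invariant under its flop by \cite{LLW}.

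In $K$-theory, Gonz\'alez--Woodward \cite{GW} compare quantum pairings across a GIT wall, and Aleshkin--Liu \cite{AL} compare $I$-functions with level structure across an abelian wall. These results concern a fixed domain curve. For higher-genus quantum $K$-theory through Kawasaki's formula, see \cite{Ton,Tang}. The nonequivariant genus-zero invariants of the conifold were computed by Jockers--Mayr \cite{JM}, and Theorem \ref{thm:false} comes from their first equivariant correction.

Several of our tools are borrowed. The graph sum of Section \ref{sec:graph} adapts Givental's localization argument \cite{Giv01} to his permutation-equivariant theory \cite{GivP}. Section \ref{sec:mirror} follows Givental--Yan \cite{GY}. Combining properness with bounds at infinity in the equivariant parameters is the rigidity principle, as used by Okounkov \cite{Ok}.

\subsection{Summary of the paper}
Sections \ref{sec:background} and \ref{sec:graph} apply to targets with isolated fixed points, and express the classes of every genus through two genus-zero series. Section \ref{sec:mirror} computes these series for $X_\pm$. Section \ref{sec:flop} proves Theorem \ref{thm:main} and Corollary \ref{cor:chow}. Appendix \ref{sec:appendix} proves Theorem \ref{thm:false}.

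\section{Background: permutation-equivariant classes}\label{sec:background}

\subsection{Symmetric powers}
A \emph{base} is a smooth separated Deligne--Mumford stack $B$ with quasi-projective coarse space, and $K^0(B)$ is its rational Grothendieck ring. Coefficient rings $\Lambda$ are $\QQ$-algebras with Adams operations $\Psi^r$. These raise characters and the variables $Q,q,u,\varepsilon$ to the $r$th power.

Let $\Sigma\to B$ be finite \'etale. For a vector bundle $A$ on $\Sigma$, let $\boxtimes_\Sigma A$ be its tensor product over the fibers. For $c\in\Lambda$, let $\boxtimes_\Sigma c$ be the virtual representation of the monodromy whose character at a permutation is the product of the $\Psi^rc$ over its cycle lengths $r$. These rules extend to a multiplicative map $K^0(\Sigma)\otimes\Lambda\to K^0(B)\otimes\Lambda$ satisfying
\begin{equation}\label{eq:binomial}
\boxtimes_\Sigma(x+x')=\sum_{\Sigma=\Sigma_1\sqcup\Sigma_2}\boxtimes_{\Sigma_1}x\cdot\boxtimes_{\Sigma_2}x',
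\end{equation}
where the sum means pushforward from the stack of decompositions. On complexes, $\boxtimes$ is the tensor product with Koszul signs. This is the operation that defines the correlators of \cite{GivP}. For the universal cover of degree $N$ over $B\fS_N$ we write $x^{\boxtimes N}$.

For topologically nilpotent $x$ put $\Exp x=\exp\sum_{r\geq1}\Psi^rx/r=\sum_N\Sym^Nx$, and let $\Log$ be the inverse map. If $A$ is a $K$-equivariant class on $B$ with no trivial weight, we read $\Exp A$ as the rational function $\lambda_{-1}(A)^{-1}\in K^0(B)\otimes F_K$. Then
\begin{equation}\label{eq:dual}
\Exp(A^\vee)=\sdet(A)\Exp(A).
\end{equation}
Both $\Exp$ and $\sdet$ turn pushforward along $\Sigma\to B$ into $\boxtimes_\Sigma$. This is the reason for the sign in $\sdet$.

\subsection{Functions of cotangent lines}
Every line bundle $L$ on a base satisfies $(1-L^N)^N=0$ for some $N$, because a power of $L$ descends to the coarse space. We may therefore evaluate at $L$ any element of
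\[
\Lambda\langle q\rangle=\varprojlim_N\Lambda[q]/(1-q^N)^N ,
\]
where the integers $N$ are ordered by divisibility. This ring contains the rational functions with no poles at roots of unity, and $1-q^r$ is not a zero divisor in it.

The two branches of a node can be exchanged, so we also need functions of an unordered pair of line bundles. The rational representation ring of $\Gamma=(\CC^*)^2\rtimes\fS_2$ is $\QQ[q_1^{\pm1},q_2^{\pm1}]^{\fS_2}\times\QQ[q^{\pm1}]$. The second factor records the trace of an element that exchanges the two lines and whose square acts by $q$. More generally, given a finite set of colors $f$, an \emph{edge datum} $V$ consists of elements
\[
V_{ff'}(q_1,q_2)=V_{f'f}(q_2,q_1)\in\Lambda\langle q_1\rangle\langle q_2\rangle,\qquad V^{\sw}_f(q)\in\Lambda\langle q\rangle .
\]
It can be evaluated on an unordered pair of colored line bundles over any base. For example, $1-LL'$ has components $(1-q_1q_2,\,1-q)$, and $w^{\boxtimes2}$ has components $(w(q_1)w(q_2),\,\Psi^2_\Lambda w(q))$, where $\Psi^2_\Lambda$ acts only on coefficients.

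Let $\PP_N$ be the weighted projective stack with $N$ weights equal to $N$. Then $K^0(\PP_N)=\QQ[q]/(1-q^N)^N$, and $K^0([\PP_N^2/\fS_2])$ is the corresponding quotient of the representation ring of $\Gamma$. So identities in the completed rings can be tested on these bases.

\subsection{The class of a family of curves}\label{sec:family}
Let $Y$ be a smooth variety with an action of a torus $K$ that has finitely many fixed points. Assume that $Y$ has a projective equivariant morphism to a representation $\bA$ with no trivial weight. Measure degrees with an ample line bundle, fix $R\in K^0_K(Y)$, and define $\hO$ by the first line of \eqref{eq:twist}. Let $\Lambda$ be $F_K\llbracket Q\rrbracket$ or $F_K\llbracket Q\rrbracket[\varepsilon]/(\varepsilon^2)$, with maximal ideal $\Lambda_+$. All modules over $\Lambda$ are completed $\Lambda_+$-adically. Fix an input $\bt(q)\in K^0_K(Y)[q^{\pm1}]\otimes\Lambda_+$.

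A \emph{family} is a prestable curve $\pi\colon C\to B$ over a base, with a divisor of markings $\Sigma$ that is finite \'etale over $B$. It is \emph{versal} if $B$ is smooth over the stack of such curves. We write $\omega$ for the dualizing sheaf, with no twist at the markings.

Let $M_{N,d}(C)$ be the stack of stable maps $C'\to C_b\times Y$ with the following properties. The map $C'\to C_b$ only contracts trees of rational curves, and $\varphi\colon C'\to Y$ has degree $d$. The curve $C'$ carries one marking over each point of $\Sigma_b$ and $N$ further markings. We give this stack its natural derived structure, whose structure sheaf has class $\cO^{\vir}$ \cite{MR}. When $Y$ is a point we denote it by $C[N]$. If $\alpha$ assigns a class on $Y$ to each component of $\Sigma$, we set
\[
\Omega(C;\alpha)=\sum_{d,N}Q^d\,\pr_*\big(\hO\cdot\boxtimes_\Sigma\ev^*\alpha\cdot\boxtimes_{i=1}^N\bt(L_i)\big)\in K^0(B)\otimes\Lambda .
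\]
Here $\pr_*$ is the pushforward along the proper map from the classical stack underlying $[M_{N,d}(C)/\fS_N]$ to $B\times\bA$, multiplied by $\Exp(\bA^\vee)$. It agrees with the pushforward defined by virtual localization \cite{Qu}, and it commutes with base change. For the universal family over $\Mbar_{g,\bfm}$ we recover the classes of Section \ref{sec:statement}.

\begin{lemma}\label{lem:contract}
\textup{(a)} The derived pushforward of $\cO$ along $C[N]\to C\times_B\dots\times_BC$ is $\cO$.

\textup{(b)} If a morphism of families $\widetilde C\to C$ contracts only rational components with two special points, then $\Omega(\widetilde C;\alpha)=\Omega(C;\alpha)$.
\end{lemma}

\begin{proof}
The map $M_{N+1,d}(C)\to M_{N,d}(C)\times_BC$ contracts trees of rational curves in the universal curve. It therefore pushes $\cO$ to $\cO$, and (a) follows by induction. Given a section $x$ of $C$, let $C_x$ be the family obtained by marking $x$, inserting a rational component where necessary. The base change of the map above along $x$ is $M_{N,d}(C_x)\to M_{N,d}(C)$, so this map also pushes $\cO$ to $\cO$.

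For (b), we claim the same for $M_{N,d}(\widetilde C)\to M_{N,d}(C)$. This is local on $B$, so we may mark sections of $\widetilde C$ that meet every contracted component. The resulting family arises from both $\widetilde C$ and $C$ by repeating the operation $C\mapsto C_x$, which proves the claim. A component of $C'$ contracted by this map carries none of the $N$ extra markings. Hence the $L_i$, the evaluation maps and the determinant are all pulled back, and the projection formula applies.
\end{proof}

\section{A graph sum formula}\label{sec:graph}

We keep the notation of Section \ref{sec:family}. For a marking $x$ of $C'$, let $L_x$ be its cotangent line and let $\bar L_x$ be the fiber of $\omega_C$ at its image.

\subsection{The point target}
For $\ba\in\Lambda_+\langle q\rangle$ and $w\in\Lambda\langle q\rangle$ define
\begin{align*}
T(q)&=\ba(q)+\sum_{N\ge2}\chi\Big([\Mbar_{0,1+N}/\fS_N],\frac{\ba^{\boxtimes N}(q)-\ba^{\boxtimes N}(L_0^{-1})}{1-qL_0}\Big),\\
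(\cU w)(q)&=w(q)+\sum_{N\ge1}\chi\Big([\Mbar_{0,2+N}/\fS_N],\frac{(w\,\ba^{\boxtimes N})(q)-(w\,\ba^{\boxtimes N})(L_0^{-1})}{1-qL_0}\Big),
\end{align*}
where $L_0$ is the cotangent line at an unpermuted marking. The fractions are divided differences, so they are defined and continuous on the completed rings. The corrections have higher order in $\Lambda_+$. Hence $\ba\mapsto T$ is a bijection of $\Lambda_+\langle q\rangle$, and $\cU$ is invertible.

\begin{lemma}\label{lem:point}
For a versal family, possibly with disconnected fibers,
\begin{equation}\label{eq:point}
\sum_N\pr_*\big(\boxtimes_{i=1}^NT(L_i)\cdot\boxtimes_\Sigma(\cU w)(L)\big)=\Exp(R\pi_*\ba(\omega))\cdot\boxtimes_\Sigma w(\bar L),
\end{equation}
where $\pr$ is the projection from $[C[N]/\fS_N]$. This remains true if $\ba$ depends on a coloring of the connected components, and if some unordered pairs of markings carry an edge datum $V$ on the right and $\cU^{\boxtimes2}V$ on the left. Moreover
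\begin{align}
\Exp\frac{\ba}{1-q}&=1+\frac{T(q)}{1-q}+\sum_{N\ge2}\chi\Big([\Mbar_{0,1+N}/\fS_N],\frac{\boxtimes T(L_i)}{(1-q)(1-qL_0)}\Big),\label{eq:ptJ}\\
w\Exp\frac{\ba}{1-q}&=(\cU w)(q)+\sum_{N\ge1}\chi\Big([\Mbar_{0,2+N}/\fS_N],\frac{(\cU w)(L_\infty)\cdot\boxtimes T(L_i)}{1-qL_0}\Big),\label{eq:ptS}
\end{align}
where $L_\infty$ belongs to the second unpermuted marking.
\end{lemma}

Formula \eqref{eq:ptJ} is Givental's description of the cone of a point; see \cite[Sec 3]{GY}.

\begin{proof}
By continuity we may assume that the data are polynomials in $q$. By Lemma \ref{lem:contract}(a) and the K\"unneth formula, the right side of \eqref{eq:point} is the pushforward of $\boxtimes\ba(\bar L_i)\cdot\boxtimes w(\bar L)$. By \eqref{eq:binomial}, this class is a combination of line bundles $\bigotimes_x\bar L_x^{j_x}$ with $j_x\ge0$. We rewrite each of them, compatibly with all permutations that preserve the exponents.

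Call a node $e$ of $C'$ a \emph{root} if it cuts off a tree contracted by $C'\to C$. Let $j_e$ be the sum of the $j_x$ on this tree. Let $D_e$ be the corresponding branch of the normal crossings boundary of $C[N]$. Its conormal bundle is $L_eL_e'$, where $L_e'$ is the cotangent line on the side of the tree. The usual comparison of cotangent lines gives
\[
\bigotimes_x\bar L_x^{j_x}=\bigotimes_xL_x^{j_x}\otimes\cO\Big(-\sum_ej_eD_e\Big)\simeq\bigotimes_xL_x^{j_x}\otimes\bigotimes_e\big[\cO\to\cO_{j_eD_e}\big].
\]
Expand the last product as a sum over sets of roots, and group together the sets that have the same maximal trees. Each group is pushed forward from a stratum that is the product of some $C[N']$ with one space of stable rational curves for each maximal tree.

Let $e$ be the root of a maximal tree. On the moduli space of this tree, $L_xL_e'$ is the line bundle of the sum of the divisors separating $x$ from $e$. So the terms coming from roots inside the tree, together with the $L_x^{j_x}$ on the tree, add up to $(L_e')^{-j_e}$. The root itself contributes $-\cO_{j_eD_e}=-\sum_{0\le i<j_e}(L_eL_e')^i\cO_{D_e}$. The factor of the tree is therefore
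\[
\frac{L_e^{j_e}-(L'_e)^{-j_e}}{1-L_eL_e'} .
\]
A marking outside these trees keeps its factor $L_x^{j_x}$. Each tree contains at most one point of $\Sigma$. Summing over trees with no such point gives $T-\ba$, and summing over trees with one gives $\cU-1$. This proves \eqref{eq:point}. The points of $\Sigma$ were treated independently and equivariantly, so the variants follow as well.

The same identity of classes holds $\CC^*$-equivariantly for $C=\PP^1$, either unmarked or marked at $0$, where the cotangent character at $0$ is $q$. Restrict it to the locus where all markings lie over $\bA^1$ and take Euler characteristics. Since $\chi(\bA^1,\ba(\omega))=\ba(q)/(1-q)$, localization for $\CC^*$ gives \eqref{eq:ptJ} and \eqref{eq:ptS}.
\end{proof}

\subsection{Vertices and legs}
For $f\in Y^K$, let $1_f$ be the corresponding idempotent of localized $K$-theory, and put $\eta_f=\Exp(T_f^\vee Y)\sdet(R_f)^{-1}$. Define the genus-zero series
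\begin{align*}
\cJ_f&=1+\frac{\bt_f(q)}{1-q}+\eta_f^{-1}\sum_{d,N}Q^d\chi\Big([\Mbar_{0,1+N}(Y,d)/\fS_N],\frac{\hO\cdot\ev_0^*1_f\cdot\boxtimes\bt(L_i)}{(1-q)(1-qL_0)}\Big),\\
\cS_f(\alpha)&=\alpha_f+\eta_f^{-1}\sum_{d,N}Q^d\chi\Big([\Mbar_{0,2+N}(Y,d)/\fS_N],\frac{\hO\cdot\ev_0^*1_f\cdot\ev_\infty^*\alpha\cdot\boxtimes\bt(L_i)}{1-qL_0}\Big).
\end{align*}
Put
\begin{equation}\label{eq:aW}
\ba_f=(1-q)\Log\cJ_f,\qquad W_f(\alpha)=\cS_f(\alpha)/\cJ_f .
\end{equation}
For a family $C$, possibly disconnected, write $\HH=R\pi_*\cO_C$ and set
\begin{equation}\label{eq:Theta}
\Theta_f(C)=\Exp\big((T_fY\otimes\HH)^\vee\big)\,\sdet(R_f\otimes\HH)^{-1}\,\Exp(R\pi_*\ba_f(\omega)).
\end{equation}

Given a versal family over $B$, let $B^\sharp$ parametrize a point $b\in B$, a set $E$ of nodes of $C_b$, and a coloring by $Y^K$ of the connected components of the partial normalization $C_E$. This is again a base, and the projection $\xi\colon B^\sharp\to B$ is finite. Let $C_f\subset C_E$ be the part of color $f$.

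\begin{proposition}\label{prop:graph}
The functions \eqref{eq:aW} have no poles at roots of unity. There is an edge datum $V$, independent of the family, such that for every versal family
\begin{equation}\label{eq:graph}
\Omega(C;\alpha)=\xi_*\Big(\prod_f\Theta_f(C_f)\cdot\boxtimes_\Sigma W(\alpha)(\bar L)\cdot\boxtimes_EV(\bar L,\bar L')\Big).
\end{equation}
Here $W$ and $V$ are evaluated at the colors of the components on which they sit.
\end{proposition}

\begin{proof}
We apply virtual localization, passing as usual to a finite cover of $K$. For a fixed stable map, $\varphi$ contracts every component of $C'$ that dominates a component of $C$, because $K$ acts trivially on $C$. Let $C'_0$ be the union of the maximal connected subcurves that are contracted by $\varphi$ and contain such a component.

The rest of $C'$ is a union of rational trees, and $\varphi$ is nonconstant on their components adjacent to $C'_0$. There are three kinds of trees. A \emph{tail} has one attaching point and no point of $\Sigma$. A \emph{leg} has one attaching point and one point of $\Sigma$. An \emph{edge} has two attaching points and lies over a node of $C$. Let $E$ be the set of nodes that lie under edges. The map $\varphi$ colors $C_E$, and $C'_0$ is a point of some $C_E[N']$. Up to permutations, the fixed locus is the product of $C_E[N']$ with the fixed loci that parametrize the trees.

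For $A=TY$ or $A=R$, the class $R\Gamma(C',\varphi^*A)$ is the sum of the classes $A_f\otimes R\Gamma(C_f,\cO)$ and, for each tree, the cohomology of $\varphi^*A$ twisted down at its attaching points. The former classes give the first two factors of \eqref{eq:Theta}. Smoothing an attaching node contributes $1/(1-qL')$, where $q$ stands for the cotangent line on $C'_0$. The cotangent line $L'$ on the tree has nontrivial weight, so this factor has no poles at roots of unity.

Let $T_f(q)$ be $\bt_f(q)$ plus the sum of the contributions of all tails at $f$. Let $W'_f(\alpha)$ be $\alpha_f$ plus the sum over legs. Let $V'$ be the sum over edges, taken equivariantly for the exchange of their ends, so that it is an edge datum. By \eqref{eq:binomial}, the localization formula is a pushforward from $B^\sharp$ of an expression of the form on the left of \eqref{eq:point}, with data $T_f,W'_f,V'$.

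Let $\ba_f$ and $\cU_f$ correspond to $T_f$, and put $W_f=\cU_f^{-1}W_f'$ and $V=(\cU^{\boxtimes2})^{-1}V'$. Lemma \ref{lem:point} now gives \eqref{eq:graph}. Finally, the same localization identifies $\cJ_f$ and $\cS_f(\alpha)$ with the right sides of \eqref{eq:ptJ} and \eqref{eq:ptS}. So the elements $\ba_f$ and $W_f$ of $\Lambda\langle q\rangle$ just constructed are the functions \eqref{eq:aW}.
\end{proof}

\subsection{Edges}
The edge datum is determined by the vertices and legs. To see this we use two $\Gamma$-equivariant curves. Let $C_1=\PP^1$ be marked at $0$ and $\infty$, with $\Gamma$ acting through $z\mapsto1/z$. Let $C_2$ be the union of two lines, which $\Gamma$ scales and exchanges, marked at the two smooth fixed points of $(\CC^*)^2$. Let $\Omega_\emptyset(C_i;\alpha,\alpha')$ denote the terms of \eqref{eq:graph} with $E=\emptyset$; these do not involve $V$. Let $\theta_f(q)$ be the unit $\Theta_f(\PP^1)$ for the standard action of $\CC^*$, and put
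\[
\widetilde W_f(\alpha)(q)=\theta_f(q)\,W_f(\alpha)(q^{-1}).
\]

\begin{lemma}\label{lem:edge}
On $(\CC^*)^2$, the difference $\Omega_\emptyset(C_1;\alpha,\alpha')-\Omega_\emptyset(C_2;\alpha,\alpha')$ equals
\[
(1-q_1q_2)\sum_{f,f'}\widetilde W_f(\alpha)(q_1)\,\widetilde W_{f'}(\alpha')(q_2)\,V_{ff'}(q_1,q_2).
\]
For $\alpha=\alpha'$, its value on the other component of $\Gamma$ is
\[
(1-q)\sum_f\Psi^2_\Lambda\widetilde W_f(\alpha)(q)\,V_f^{\sw}(q).
\]
\end{lemma}

\begin{proof}
Regard the curves as families over $[\PP_N^2/\fS_2]$, or over $\PP_N^2$ when the markings are ordered. A chain of three lines, marked on its outer components, contracts equivariantly onto both $C_1$ and $C_2$. Thus $\Omega(C_1)=\Omega(C_2)$ by Lemma \ref{lem:contract}(b).

The family $C_1$ is versal and smooth, so $\Omega(C_1)=\Omega_\emptyset(C_1)$. The family $C_2$ is the restriction to the zero section of the versal family $xy=t$, whose base is the line bundle of smoothings of the node. On restricting \eqref{eq:graph}, the terms with $E\ne\emptyset$ acquire the factor $1-\bar L\bar L'$. They are the displayed expressions.
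\end{proof}

\section{Quasimap $I$-functions}\label{sec:mirror}

We return to $X_\pm$, using $Q^{-1}$ as the Novikov variable of $X_-$. The fixed points of both varieties are indexed by subsets $f=\{f_1<\dots<f_k\}$ of $\{1,\dots,n\}$. At such a point $P$ restricts to $P_f^+=(\lambda_{f_i})_i$ or $P_f^-=(\sigma_{f_i})_i$. The tangent class is
\[
\cT(P)=\sum_{i,a}\Big(\frac{\lambda_a}{P_i}+\frac{P_i}{\sigma_a}\Big)-\sum_{i,i'}\frac{P_i}{P_{i'}} .
\]
The coefficient of $Q^{|\bd|}p(q^{\bd}P)$ in \eqref{eq:I} is
\begin{equation}\label{eq:c}
c_{\bd}(P)=\Exp\Big(\Big(\frac{\cT(q^{\bd}P)-\cT(P)}{1-q}\Big)^{\!\vee}\Big)\,\sdet\Big(\frac{R(q^{\bd}P)-R(P)}{1-q}\Big)^{-1}.
\end{equation}
To check this, use $\sdet\big(w(q^r-1)/(1-q)\big)^{-1}=(-w)^rq^{r(r-1)/2}$. The weights $\lambda_a/P_i$ give the denominators in \eqref{eq:I}. The weights $P_i/\sigma_a$ and the first summand of $R$ give the numerators. The pair of weights $w^{\pm1}$ with $w=P_i/P_{i'}$ gives $(-w)^rq^{r(r-1)/2}(1-q^rw)/(1-w)$, where $r=d_i-d_{i'}$. Together with $-kS+\det S$, these pairs give $\Delta(q^{\bd}P)/\Delta(P)$. The rest of $R$ gives $q^{\ell|\bd|}$.

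The next proposition is a variant of the mirror theorems in \cite{GY}. We include the proof because our twist is a signed determinant of a virtual bundle.

\begin{proposition}\label{prop:mirror}
Let $x(P,q)$ be a Laurent polynomial, symmetric in $P$, with coefficients in $\Lambda_+$, or a $\Lambda_+$-adic limit of such. Put
\[
\II=\sum_{\pm d_i\ge0}Q^{|\bd|}c_{\bd}(P)\Exp\frac{x(q^{\bd}P,q)}{1-q}.
\]
Then $\II$ is the series $\cJ$ of $X_\pm$ at the input $\bt=[(1-q)(\II-1)]_+$. The same holds for $k=1$ and $R=0$, with $c_{\bd}$ defined by \eqref{eq:c}.
\end{proposition}

\begin{proof}
We treat $X_+$. For $X_-$ one uses $\sigma$ and $q^{-1}$ in place of $\lambda$ and $q$.

\smallskip\noindent\textit{Poles at roots of unity.}
Call a series $A$ with constant term $1$ \emph{admissible} if $(1-q)\Log A$ has no poles at roots of unity. We use the following theorem of Givental (\cite[Part IV]{GivP}, \cite[Sec 3]{GY}; compare \cite[Thm 9]{KS}). If $\sum A_{\bd}Q_1^{d_1}\cdots Q_k^{d_k}$ is admissible and $y$ is a Laurent polynomial with topologically nilpotent coefficients, then multiplying each $A_{\bd}$ by $\Exp(y(q^{\bd},q)/(1-q))$ gives an admissible series.

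The series $\sum\prod_iQ_i^{d_i}/(q;q)_{d_i}=\Exp(\sum Q_i/(1-q))$ is admissible. The remaining part of $c_{\bd}(P_f^+)$ is a power of $q$ linear in $\bd$, times factors $\Exp(\pm wq^r(q^{l(\bd)}-1)/(1-q))$ with $l$ linear and $w$ a nontrivial character. Replace each $w$ by an independent variable, apply the theorem, and then restore the characters and set $Q_i=Q$. This specialization is allowed because the noncyclotomic denominators of each coefficient are products of factors $1-q^rw^{r'}$ with $r'>0$. Hence $\II_f$ is admissible. So is $\cJ_f$, by Proposition \ref{prop:graph}.

\smallskip\noindent\textit{The other poles of $\cJ$.}
The complete invariant curves through $f$ join it to the points $f'=f\cup\{b\}\setminus\{a\}$ with $a\in f$ and $b\notin f$. Their tangent characters $\lambda_b/\lambda_a$ are pairwise independent. Poles of $\cJ_f$ other than $0$, $\infty$ and roots of unity arise when the marking $0$ lies on an $m$-fold cover of such a curve. They are simple and lie at $q=\rho$ with $\rho^m=\lambda_b/\lambda_a$. On the cover, localization gives
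\[
\chi(\PP^1,\varphi^*A(-0))=\frac{A_{f'}-A_f}{1-\rho}.
\]
Let $a=f_i$, and let $\mathbf{e}\in\ZZ^k$ be $m$ times the $i$th unit vector, so that $P^+_{f'}$ is a permutation of $\rho^{\mathbf{e}}P^+_f$. For $A=\cT$ the character above contains the trivial weight once, and the automorphisms of the cover cancel it. By \eqref{eq:c}, the cover therefore contributes the value of $(1-q^m\lambda_a/\lambda_b)\,c_{\mathbf{e}}(P_f^+)$ at $q=\rho$. The sum over everything attached at its other end is $(1-\rho)\cJ_{f'}(\rho)$, and taking invariants of the deck group averages over $\rho$. Thus, up to terms regular at $\rho$,
\begin{equation}\label{eq:rec}
\cJ_f(q)\equiv Q^mc_{\mathbf{e}}(P_f^+)\,\cJ_{f'}(\rho).
\end{equation}

\smallskip\noindent\textit{The other poles of $\II$.}
The series $\Delta(P)\,\II(P)$ is antisymmetric in $P$, and its noncyclotomic denominators are the factors $1-q^mP_i/\lambda_b$. At $P=P^+_f$ it has at most simple poles where $\rho^m=\lambda_b/\lambda_{f_i}$ with $b\ne f_i$, and these come from the terms with $d_i\ge m$. We have $c_{\mathbf{e}+\bd}(P)=c_{\mathbf{e}}(P)\,c_{\bd}(q^{\mathbf{e}}P)$. So the residue is a multiple of the value of $\Delta\,\II$ at $P=\rho^{\mathbf{e}}P_f^+$ and $q=\rho$. If $b\in f$, two entries of $\rho^{\mathbf{e}}P_f^+$ coincide and the residue vanishes. If $b\notin f$, we obtain \eqref{eq:rec} for $\II$.

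\smallskip\noindent\textit{Conclusion.}
Suppose $\II\equiv\cJ$ modulo $\Lambda_+^j$ with $j\geq1$, and consider $(1-q)(\II_f-\cJ_f)$ modulo $\Lambda_+^{j+1}$. It equals $(1-q)(\Log\II_f-\Log\cJ_f)$, so it has no poles at roots of unity. It has no other poles in $\CC^*$ by \eqref{eq:rec}, and its part $[\,\cdot\,]_+$ vanishes by the choice of $\bt$. Hence it is zero, and we conclude by induction.
\end{proof}

\section{The Grassmannian flop}\label{sec:flop}

The proof has five steps.
\begin{enumerate}
\item Identify the genus-zero series of $X_\pm$ with \eqref{eq:I}. This is where $\Phi$ appears.
\item Expand both $I$-functions in an auxiliary variable $u$ and extract a common factor.
\item Show that the vertices, legs and edges of the two graph sums agree at each order in $u$.
\item Show that only finitely many orders occur, and locate the poles.
\item Pass to Chow groups.
\end{enumerate}

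\subsection{Step 1: Genus-zero series}

\begin{lemma}\label{lem:S}
At the input $\bt^\pm$ we have $\cJ^\pm=I^\pm_1$, $\ \cS^+(p_\mu)=I^+_{p_\mu}$ and $\cS^-(\Phi p_\mu)=I^-_{p_\mu}$.
\end{lemma}

\begin{proof}
The first equality is Proposition \ref{prop:mirror} with $x=0$. Next, $I^\pm_{p_\mu}$ is obtained from $p_\mu$ by replacing each matrix entry $P_i^{j}$ with
\[
\sum_{\pm d\ge0}Q^d(q^dP_i)^j\prod_a\frac{(P_i/\sigma_a;q)_d}{(qP_i/\lambda_a;q)_d},\qquad 0\le j\le n-1 .
\]
A term with $d>0$ is regular at $q=0$ and is $O(q^{(j-n)d})$ at $q=\infty$. A term with $d<0$ is $O(q^{(j-n)d})$ at $q=0$. At $q=\infty$ it vanishes if $j>0$, and it tends to $Q^d\prod_a(1-P_i/\lambda_a)$ if $j=0$. Summing these limits gives \eqref{eq:Phi}. Hence $[I^+_{p_\mu}]_+=p_\mu$ and $[I^-_{p_\mu}]_+=\Phi p_\mu$.

Now take $x=\varepsilon p_\mu$ in Proposition \ref{prop:mirror}, so that $\II=I^\pm_1+\varepsilon I^\pm_{p_\mu}/(1-q)$. Since $\varepsilon^{\boxtimes N}=0$ for $N\ge2$, adding $\varepsilon\alpha$ to the input adds $\varepsilon\cS(\alpha)/(1-q)$ to $\cJ$. The lemma follows.
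\end{proof}

\subsection{Step 2: Expansion along a one-parameter subgroup}
Until the end of Step 4 we make the substitution
\begin{equation}\label{eq:u}
\lambda_a\mapsto u^{n+1-2a}\lambda_a,\qquad\sigma_a\mapsto u^{n+1-2a}\sigma_a
\end{equation}
and expand each coefficient of $Q$ at $u=0$. The ratios $s_a$ are unchanged. Fix $f$ and give $P_i$ the $u$-degree $n+1-2f_i$, which is its degree at both $P_f^+$ and $P_f^-$. Write $\cT=\cT_0+\cT_>+\cT_<$ according to the sign of the degree. Then $\cT_0(P_f^\pm)=\sum_is_{f_i}^{-1}$ for both signs. Put
\[
G_f(P,q)=\cT_>-q\cT_<^\vee=\sum_{i,\;b>f_i}\Big(\frac{P_i}{\sigma_b}-\frac{qP_i}{\lambda_b}\Big)+\sum_{i,\;b<f_i}\frac{\lambda_b-q\sigma_b}{P_i}-(1-q)\sum_{i<i'}\frac{P_i}{P_{i'}}
\]
and $\gamma_f(P)=\Exp(G_f/(1-q))=1+O(u)$. Define also
\begin{gather*}
e_i=\ell+i-f_i,\qquad y_i=\frac{q^{e_i}Q}{s_1s_2\cdots s_{f_i-1}},\\
\beta^+_f=\sum_i(1-s_{f_i}^{-1})y_i,\qquad\beta_f^-=-q\sum_i(1-s_{f_i})y_i^{-1}.
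\end{gather*}
Finally, let $\langle\,\cdot\,\rangle$ be the linear map on Laurent polynomials in $P$ given by
\begin{equation}\label{eq:bracket}
\Big\langle\prod_iP_i^{r_i}\Big\rangle=\prod_i\lambda_{f_i}^{r_i}\frac{(y_i;q)_{r_i}}{(y_i/s_{f_i};q)_{r_i}} .
\end{equation}
We apply it to each coefficient of a series in $u$. Its values are rational in $Q$.

\begin{lemma}\label{lem:factor}
With $\langle\,\cdot\,\rangle$ expanded in $Q^{\pm1}$, we have
\[
I^\pm_p\big|_f=\Exp\Big(\frac{\beta_f^\pm}{1-q}\Big)\,\frac{\langle p\,\gamma_f\rangle}{\gamma_f(P_f^\pm)} .
\]
\end{lemma}

\begin{proof}
For $b<f_i$ and any integer $d$,
\[
\frac{(P_i/\sigma_b;q)_d}{(qP_i/\lambda_b;q)_d}=(qs_b)^{-d}\,\frac{(\lambda_b/P_i;q)_{-d}}{(q\sigma_b/P_i;q)_{-d}}.
\]
Also $\Delta(P)=\prod_iP_i^{i-1}\prod_{i<i'}(1-P_i/P_{i'})$ and $(w;q)_d=\Exp(w(q^d-1)/(1-q))$. Therefore
\[
Q^{|\bd|}c_{\bd}(P)=\frac{\gamma_f(q^{\bd}P)}{\gamma_f(P)}\prod_iy_i^{d_i}\frac{(P_i/\sigma_{f_i};q)_{d_i}}{(qP_i/\lambda_{f_i};q)_{d_i}} .
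\]
By linearity it remains to sum the last product against a monomial in $q^{\bd}P$, and this can be done one index at a time. Drop the index and consider the monomial $(q^dP)^r$. By the $q$-binomial theorem, the sum is $\lambda^rB^+(q^ry)$ at $P=\lambda$ and $\sigma^rB^-(q^ry)$ at $P=\sigma$, where
\begin{align*}
B^+(y)&=\sum_{d\ge0}\frac{(s^{-1};q)_d}{(q;q)_d}y^d=\Exp\frac{(1-s^{-1})y}{1-q},\\
B^-(y)&=\sum_{d\ge0}\frac{(s;q^{-1})_d}{(q^{-1};q^{-1})_d}y^{-d}=\Exp\frac{(1-s)y^{-1}}{1-q^{-1}}.
\end{align*}
These series satisfy
\[
\lambda\frac{B^+(qy)}{B^+(y)}=\lambda\frac{1-y}{1-y/s},\qquad\sigma\frac{B^-(qy)}{B^-(y)}=\sigma\frac{1-1/y}{1-s/y}.
\]
The two right sides are the same rational function. Iterating gives \eqref{eq:bracket} in both cases.
\end{proof}

\subsection{Step 3: Comparison of the graph sums}
Let $\cR\subset F_K(Q)$ be the ring of functions whose poles on $\PP^1$ lie among the points $\zeta s_1\cdots s_a$, where $\zeta$ is a root of unity and $0\le a\le n$. It is stable under the Adams operations. Expansion at $Q=0$ and at $Q=\infty$ gives two injective maps
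\[
\cR((u))\longrightarrow F_K((u))\llbracket Q^{\pm1}\rrbracket
\]
that commute with the Adams operations. We say that two objects attached to $X_+$ and $X_-$ \emph{match} if they are the two expansions of one Laurent series in $u$ with coefficients defined over $\cR$. For functions of $q$, this is required modulo each $(1-q^N)^N$. Matching is preserved by sums, products, $\boxtimes$ and pushforward.

If $y$ is one of the monomials $Q/(s_1\cdots s_{a-1})$ and $L$ satisfies $(1-L^N)^N=0$, then $(1-yL/s_a)/(1-yL)$ is a unit defined over $\cR$. In particular the expressions \eqref{eq:bracket} are units of $\cR\langle q\rangle$, up to a power of $u$.

\begin{lemma}\label{lem:legs}
The square matrices $(W^+_f(p_\mu))_{f,\mu}$ and $(W^-_f(\Phi p_\mu))_{f,\mu}$ match, and the common matrix is invertible over $\cR\langle q\rangle((u))$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:S} and \ref{lem:factor}, both entries are expansions of $\langle p_\mu\gamma_f\rangle/\langle\gamma_f\rangle$. Since $\langle\gamma_f\rangle=1+O(u)$, the coefficients of this series lie in $\cR\langle q\rangle$ apart from possible poles at roots of unity. There are no such poles by Proposition \ref{prop:graph} and the injectivity of expansion.

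The monomial of lowest $u$-degree in $p_\mu$ is $\prod_iP_i^{\mu_i-i+1-\ell}$. Its degree is $\sum_i(f_i-1-\mu_i)^2$ plus a function of $f$ plus a function of $\mu$. After rescaling rows and columns by powers of $u$, the matrix is therefore diagonal modulo $u$, with diagonal entries of the form \eqref{eq:bracket}.
\end{proof}

The next lemma is where the choice of $R$ is needed in higher genus.

\begin{lemma}\label{lem:vertices}
For every family $C$, the classes $\Theta^+_f(C)$ and $\Theta_f^-(C)$ match, and the common series is a unit.
\end{lemma}

\begin{proof}
Put $\bb_f=(1-q)\Log\langle\gamma_f\rangle$. Lemma \ref{lem:factor} gives
\[
\ba^\pm_f=\beta_f^\pm+\bb_f-G_f(P_f^\pm,q).
\]
As in the previous proof, it follows that $\bb_f\in u\,\cR\langle q\rangle\llbracket u\rrbracket$. By \eqref{eq:dual} and Serre duality $\HH^\vee=-R\pi_*\omega$,
\[
\Exp\big(((\cT_>+\cT_<)\otimes\HH)^\vee\big)=\sdet(\cT_>\otimes\HH)\,\Exp\big(R\pi_*G_f(P,\omega)\big).
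\]
Substitute both formulas into \eqref{eq:Theta}. The terms with $G_f$ cancel. Writing $h=\rk\HH$, we find that $\Theta^\pm_f(C)$ is the product of
\[
\Exp\Big(\sum_is_{f_i}\HH^\vee\Big)\,(\det\HH)^{\rk(\cT_>-R)}\,\Exp(R\pi_*\bb_f(\omega)),
\]
which is a unit independent of the sign, with
\begin{equation}\label{eq:anomaly}
\sdet(\cT_>-R)(P^\pm_f)^{\,h}\cdot\Exp(A^\pm),\qquad A^\pm=R\pi_*\beta_f^\pm(\omega).
\end{equation}

Serre duality gives $A^-=(A^+)^\vee$, where $Q$ is treated as a character. By the splitting principle, $\Exp(A^\pm)$ are expansions of units of $K^0(B)\otimes\cR$. Since $\rk R\pi_*\omega^{e}=(1-2e)h$, formula \eqref{eq:dual} shows that these units satisfy
\[
\Exp(A^-)=\prod_is_{f_i}^{(1-2e_i)h}\,\Exp(A^+).
\]
On the other hand, the exponent of $P_i$ in the monomial $\det(\cT_>-R)$ is
\[
(n-f_i)-(f_i-1)-(k-i)+(i-1)-(n-k+1-2\ell)=2e_i-1 .
\]
Passing from $P_f^+$ to $P^-_f$ therefore multiplies the first factor of \eqref{eq:anomaly} by $\prod_is_{f_i}^{(2e_i-1)h}$. The two discrepancies cancel.
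\end{proof}

\begin{proposition}\label{prop:match}
If each $\alpha_j$ is one of the $p_\mu$, then $\Omega^+_{g,\bfm}(\alpha)$ and $\Omega^-_{g,\bfm}(\Phi\alpha)$ match.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:edge} with insertions $p_\mu$ on $X_+$ and $\Phi p_\mu$ on $X_-$. By Lemmas \ref{lem:legs} and \ref{lem:vertices}, the differences of the $\Omega_\emptyset$ match, and the matrices $\widetilde W$ and $\Psi^2_\Lambda\widetilde W$ match and have matching inverses. Hence $(1-q_1q_2)V^\pm_{ff'}$ and $(1-q)V_f^{\pm,\sw}$ match.

Each Taylor coefficient of $V^\pm$ at roots of unity is a finite linear combination, with constant coefficients, of Taylor coefficients of these products. So $V^+$ and $V^-$ match. Every factor in \eqref{eq:graph} now matches.
\end{proof}

\subsection{Step 4: Rationality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:binomial} we may assume that each $\alpha_j$ is some $p_\mu$. Write $\Omega^\pm$ for the two series, and put $\Pi=\prod_{a,b}(1-\sigma_b/\lambda_a)$.

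Composition of the two linear maps gives a projective morphism $X_\pm\to\bA=\Hom(\CC^n_\sigma,\CC^n_\lambda)$, and $\Exp(\bA^\vee)=\Pi^{-1}$. The coefficients of $\bt^\pm$ are nonlocalized classes, because the expansions of \eqref{eq:I} at $q=0$ and $q=\infty$ have symmetric Laurent polynomials as coefficients. By the definition of $\pr_*$, each coefficient of $Q$ in $\Pi\,\Omega^+$ is therefore a Laurent polynomial in $\lambda$ and $\sigma$. It is symmetric in the $\lambda_a$ and in the $\sigma_a$, since the construction is equivariant for $GL(n)\times GL(n)$.

After \eqref{eq:u}, these coefficients become Laurent polynomials in $u$. By Proposition \ref{prop:match}, their exponents are bounded below independently of the power of $Q$. The symmetry $a\mapsto n+1-a$ exchanges $u$ and $u^{-1}$, so they are also bounded above. Hence the common Laurent series of $\Pi\,\Omega^+$ and $\Pi\,\Omega^-$ is a Laurent polynomial in $u$. Setting $u=1$ and dividing by $\Pi$, we obtain an element of $K^0(\Mbar_{g,\bfm})\otimes\cR$ with expansions $\Omega^\pm$.

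Its set of poles is invariant under permutations of the $\sigma_a$. For $0<a<n$, exchanging $\sigma_a$ and $\sigma_{a+1}$ moves $\zeta s_1\cdots s_a$ to a point at which elements of $\cR$ are regular. So only $a=0$ and $a=n$ occur.
\end{proof}

\subsection{Step 5: Chow groups}

\begin{proof}[Proof of Corollary \ref{cor:chow}]
Section \ref{sec:graph} holds in Chow groups with the same proofs, and the result is a form of Givental's formula \cite{Giv01}. In this version $R$ and $V^{\sw}$ are absent, $\boxtimes$ is the ordinary product, and functions of $q$ become power series in $z$, evaluated at $z=-c_1(L)$. The factors $1-q$ and $1-q_1q_2$ become $z$ and $z_1+z_2$. The legs are $\overline\cS_f/\overline\cJ_f$, and the vertex is
\[
e(T_fY\otimes\HH)^{-1}\exp\pi_*\big(\bar\ba_f(-c_1(\omega))\big),\qquad\bar\ba_f=z\log\overline\cJ_f .
\]

Put $\bar\lambda_a=-c_1(\lambda_a)$ and $\bar\sigma_a=-c_1(\sigma_a)$, and let
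\[
\bar I^\pm_{\bar p}=\sum_{\pm d_i\ge0}Q^{|\bd|}\,\frac{(\bar p\Delta)(H+\bd z)}{\Delta(H)}\prod_{i,a}\frac{\prod_{r=0}^{d_i-1}(H_i-\bar\sigma_a+rz)}{\prod_{r=1}^{d_i}(H_i-\bar\lambda_a+rz)},
\]
with the usual convention for negative ranges. Each index with $d_i\ne0$ contributes $z^{-n}$ from the product, and at most $z^{n-1}$ from $\bar p\Delta$. For $\bar p=1$ the latter bound is $z^{k-1}$. Thus $\bar I_1^\pm=1+O(z^{-2})$ and $\bar I^\pm_{\bar p}=\bar p+O(z^{-1})$. By \cite[Thm 4.0.1]{LSW}, with Novikov variable $(-1)^{n-k+1}Q$, the series $z\bar I^\pm_1$ lies on the Lagrangian cone and $\bar I_{\bar p}^\pm$ is tangent to it there. So $\overline\cJ=\bar I^\pm_1$ and $\overline\cS(\bar p)=\bar I^\pm_{\bar p}$ at the input $0$.

Apply $\sum_i\hbar^i\ch_i$ to the graph sum \eqref{eq:graph}, so that $q=e^{-\hbar z}$, $P_i=e^{-\hbar H_i}$, and so on. Use the insertions $p=(\prod P_i)^{-\ell}\,\bar p(1-P_1,\dots,1-P_k)$ on $X_+$, which are integer combinations of the $p_\mu$, and their images under $\Phi$ on $X_-$. We have
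\[
I^\pm_p=\hbar^{\deg\bar p}\big(\bar I^\pm_{\bar p}+O(\hbar)\big).
\]
So the leading terms of the legs are the cohomological legs.

The operation $\Psi^r$ replaces $(\hbar,Q)$ by $(r\hbar,Q^r)$, and $\sum_r\Psi^r(\Log I_1^\pm)/r=\log I_1^\pm$. By Grothendieck--Riemann--Roch, $\Exp(R\pi_*\ba_f(\omega))$ therefore tends to $\exp\pi_*\bar\ba_f(-c_1(\omega))$. The other two factors of \eqref{eq:Theta} have leading term $e(T_fX_\pm\otimes\HH)^{-1}$ times the $(\rk\HH)$th power of $(-1)^{\rk R}\hbar^{-\dim X_\pm}$. Lemma \ref{lem:edge} then shows that the leading term of $V$ is $(-1)^{\rk R}\hbar^{\dim X_\pm-1}$ times the cohomological edge.

Since $\xi$ is finite and representable, Grothendieck--Riemann--Roch applies to it and contributes $\hbar^{|E|}$. Altogether the image of $\Omega^\pm$ is
\[
(-1)^{(1-g)\rk R}\,\hbar^{\sum\deg\bar p_i-(1-g)\dim X_\pm}\big(\overline\Omega{}^\pm+O(\hbar)\big).
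\]
By Theorem \ref{thm:main}, $(1-Q^N)^N(1-Q^N/\nu^N)^N\,\Omega^\pm$ is the same polynomial in $Q$ for both signs, for suitable $N$. Taking leading terms shows that $\overline\Omega{}^+$ and $\overline\Omega{}^-$ are expansions of one rational function.

To find its poles, put $\delta_a=\bar\sigma_a-\bar\lambda_a$ and substitute $\bar\lambda_a\mapsto\bar\lambda_a/u$, keeping $\delta_a$ fixed. At the point $f$, the factors of $\bar I^+_{\bar p}$ with $a=f_i$ are the Taylor coefficients of $(1-Q)^{\delta_{f_i}/z}$. The other factors expand in $u$ with coefficients polynomial in $\bd$. Hence
\[
\bar I^+_{\bar p}\big|_f=(1-Q)^{\sum_i\delta_{f_i}/z}\,u^{-\deg\bar p}\big(\bar p(\bar\lambda_f)+O(u)\big),
\]
where each coefficient in the last bracket is a polynomial in $1/(1-Q)$. The first factor cancels from the legs. It adds to $\bar\ba_f$ a term independent of $z$, which $\pi_*$ kills. The matrix $(\bar p(\bar\lambda_f))$ is invertible. As in Step 3, every coefficient of $u$ in $\overline\Omega{}^+$ is thus a polynomial in $1/(1-Q)$.

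The virtual dimension does not depend on $d$. So the coefficients of $Q$ in $\prod_{a,b}(\bar\sigma_b-\bar\lambda_a)\,\overline\Omega{}^+$ are polynomials of bounded degree in the equivariant parameters. Only finitely many powers of $u$ occur, and we may set $u=1$. This proves the first assertion.

Finally let $k=1$. By the divisor equation, $(Q\partial_Q)^mF_g$ is the degree of $\overline\Omega{}^+_{g,m}(H_1,\dots,H_1)$ minus its value at $Q=0$. The polynomials in $1/(1-Q)$ that vanish at $Q=0$ are spanned by the $\Li_{-j}(Q)$ with $j\ge0$. The coefficients are polynomial in the equivariant parameters because the moduli spaces of positive degree are proper. The parity follows from the first assertion, since dualizing identifies $X_-$ with $X_+$ and exchanges $\lambda_a$ with $\sigma_a^{-1}$.
\end{proof}

\appendix
\section{The untwisted theory}\label{sec:appendix}

\subsection{Reduction to the conifold}
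Let $Y=X_+$ with $(k,n)=(1,2)$ and $R=0$. Specialize to $\lambda_a=1$ and $\sigma_a=s$, so that $K^0_K(Y)$ becomes $\QQ[s^{\pm1},P^{\pm1}]/(1-P)^2$. For $d>0$ put
\[
F_d(s)=\chi\big(\Mbar_{0,1}(Y,d),\cO^{\vir}\otimes\ev^*(1-P)\big)\in\ZZ[s].
\]
A curve of class $d\beta$ in $Z$ lies in a fiber over the second $\PP^1$. In that fiber the divisor at infinity is nef and has degree zero only on the zero section. So $\Mbar_{0,1}(Z,d\beta)=\Mbar_{0,1}(Y,d)\times\PP^1$, and its obstruction bundle is obtained by substituting $\cO_{\PP^1}(1)$ for $s$. Markings with insertion $1$ do not change the invariant \cite{Lee}. The invariant in Theorem \ref{thm:false} is therefore
\[
\chi(\PP^1,F_d(\cO(1)))=F_d(1)+F_d'(1).
\]

\subsection{The first-order term}

\begin{proposition}\label{prop:first}
We have $F_d(1)=d$ and $F_d'(1)=\frac32d(d-1)+2\sum_{e\mid d}(d/e)^2\kappa(e)$.
\end{proposition}

\begin{proof}
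Evaluation maps are proper, so Proposition \ref{prop:mirror} survives our specialization when $x$ has Laurent polynomial coefficients. Put $\delta=1-s$ and
\[
v=(P-s)^2-(P-1)^2=\delta\,(2P-2+\delta).
\]
In $K^0_K(Y)$, the class $v=(P-s)^2$ divides every $\Psi^rv$ and every $c_d$ with $d>0$. So if $x$ is a multiple of $v$, then so is the input $\bt$. Changing $x$ at order $Q^j$ changes $\bt$ by the same amount at that order. We can therefore choose $x=(1-q)\,v\,A$, with $(1-q)A\in Q\,\QQ[s^{\pm1},P^{\pm1},q^{\pm1}]\llbracket Q\rrbracket$, such that $\bt=0$.

For this choice, $\II|_{P=1}=1+\delta^2\Upsilon$, where
\[
\Upsilon=\sum_{d>0}Q^d\chi\Big(\Mbar_{0,1}(Y,d),\frac{\cO^{\vir}\otimes\ev^*(1-P)}{(1-q)(1-qL)}\Big).
\]
This function is regular at $q=0$, with value $\sum F_dQ^d$, and it is $O(q^{-2})$ at $q=\infty$. On the other hand, with $h_d=q^{-d(d-1)}(1-q^d)^{-2}$, the definition of $\II$ gives
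\begin{equation}\label{eq:Ups}
\Upsilon=\frac{\Exp(\delta^2A|_{P=1})-1}{\delta^2}+\sum_{d>0}Q^dh_d\prod_{m=1}^{d-1}\Big(1-\frac{\delta}{1-q^m}\Big)^2\Exp\big((vA)|_{P=q^d}\big).
\end{equation}
Modulo $\delta^2$, write $\Upsilon=\Upsilon_0+\delta\Upsilon_1$ and
\[
A=A_0+\delta A_1+\frac{(1-P)\,b}{1-q}.
\]
Here $A_0,A_1$ do not depend on $P$ or $\delta$, and the coefficients of $b(P,q,Q)$ are Laurent polynomials. Only $b$ modulo $\delta$ will matter. Note that $\Psi^r\delta=r\delta-\binom r2\delta^2+\cdots$.

\smallskip\noindent\textit{Order zero.}
From \eqref{eq:Ups} we get $\Upsilon_0=\sum_rr\Psi^rA_0+\sum_dQ^dh_d$. At $q=0$ we have $h_d=\sum_{i<d}(d-i)q^{-di}$. Let $h_d^-=\sum_{0<i<d}(d-i)q^{-di}$ be its principal part, so that
\[
h_d-h_d^-=\frac1{(1-q^d)^2}+\frac{d-1}{1-q^d}.
\]
This is regular at $0$ and $O(q^{-2})$ at $\infty$. No nonzero element of $(1-q)^{-1}\QQ[q^{\pm1}]$ has both properties. By induction on the power of $Q$, the coefficients of $A_0$ are Laurent polynomials and
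\begin{equation}\label{eq:A0}
\sum_rr\Psi^rA_0=-\sum_dQ^dh_d^- .
\end{equation}
Setting $q=0$ in $\Upsilon_0$ gives $F_d(1)=d$.

\smallskip\noindent\textit{Order one.}
From \eqref{eq:Ups} we get
\begin{multline*}
\Upsilon_1=\sum_rr^2\Psi^rA_1-\sum_rr(r-1)\Psi^rA_0\\
-2\sum_dQ^dh_d\Big(\sum_{m=1}^{d-1}\frac1{1-q^m}+\sum_r(1-q^{dr})\Psi^rA_0+\sum_r(1-q^{dr})^2\,\frac{b(q^{dr},q^r,Q^r)}{1-q^r}\Big).
\end{multline*}
Let $\cN$ be spanned by the series with Laurent polynomial coefficients and the series $\sum_rr^2\Psi^r(\tau/(1-q))$ with $\tau\in Q\,\QQ\llbracket Q\rrbracket$. The first two sums lie in $\cN$.

So does the sum of the terms with $b$. Indeed, at an $r$th root of unity $\zeta$, the Laurent polynomial $h_d(1-q^{dr})^2$ equals $r^2$ if $\zeta^d=1$ and vanishes otherwise. Write $(d,r)=(cd',cr')$ with $d',r'$ coprime. Up to the factor $-2$ and a Laurent polynomial, the $(d,r)$ term is then
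\[
c^2\,\Psi^c\Big(\frac{r'Q^{d'}b(1,1,Q^{r'})}{1-q}\Big),
\]
and we sum over $c$.

Lastly, $h_d(1-q^{dr})$ differs from $r/(1-q^d)$ by a Laurent polynomial. Using \eqref{eq:A0}, we conclude that $\Upsilon_1\equiv2\Xi$ modulo $\cN$, where
\[
\Xi=\sum_dQ^d\sum_{m=1}^{d-1}\frac{h^-_{d-m}-h_d}{1-q^m}.
\]
Let $\sum_j\Xi^{(j)}q^j$ be the expansion of $\Xi$ at $q=0$. Both $\Xi$ and $\Upsilon_1$ are $O(q^{-2})$ at $\infty$, and $\Upsilon_1$ is regular at $0$. This forces
\[
\tfrac12\Upsilon_1=\Xi-\sum_{j<0}\Xi^{(j)}q^j-\sum_rr^2\Psi^r\Big(\frac{\Xi^{(-1)}}{1-q}\Big).
\]
Set $q=0$ and recall that $\delta=1-s$. Writing a subscript $d$ for the coefficient of $Q^d$, we obtain
\begin{equation}\label{eq:Fprime}
\tfrac12F_d'(1)=-\Xi^{(0)}_d+\sum_{e\mid d}(d/e)^2\,\Xi_e^{(-1)} .
\end{equation}

It remains to evaluate the two coefficients. Shift the summation index in $h^-_{d-m}$ by $m$. For $j=0,1$ the terms with $i>m$ then cancel, and
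\[
\Xi_d^{(-j)}=-\sum_{m=1}^{d-1}\ \sum_{\substack{j\le i\le m\\ di\equiv j\bmod m}}(d-i).
\]
For $j=0$ there are $\gcd(m,d)+1$ values of $i$, with average $m/2$. By the symmetry $m\mapsto d-m$,
\[
\Xi^{(0)}_d=-\frac{3d}4\sum_{m=1}^{d-1}\big(\gcd(m,d)+1\big).
\]
For $j=1$ we need $\gcd(m,d)=1$, and then $i=m-(m\overline m-1)/d$. Hence $\Xi_1^{(-1)}=0$, and $\Xi_d^{(-1)}=\kappa(d)-\frac34d\,\phi(d)$ for $d>1$, where $\phi$ is Euler's function. Substitute these values into \eqref{eq:Fprime}. The greatest common divisors cancel, because
\[
\sum_{e\mid d,\;e>1}(d/e)\,\phi(e)=\sum_{m=1}^{d-1}\gcd(m,d),
\]
and the stated formula remains.
\end{proof}

\subsection{The natural boundary}

\begin{proof}[Proof of Theorem \ref{thm:false}]
The formula follows from Proposition \ref{prop:first}. The series has integer coefficients of polynomial growth. By the P\'olya--Carlson theorem \cite{Car}, either the unit circle is a natural boundary, or the series is rational with poles at roots of unity. In the second case
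\[
G(d)=\sum_{e\mid d}(d/e)^2\kappa(e)
\]
would agree, for large $d$, with a quasi-polynomial of some period $N$. We rule this out using two properties of $\kappa$.

First, $\kappa(e)=o(e^2)$. Indeed, Weil's bound for Kloosterman sums \cite[Cor 11.12]{IK} and Weyl's criterion show that the points $(m/e,\overline m/e)$ become equidistributed in the unit square as $e\to\infty$. So both $\sum m/2$ and $\sum m\overline m/e$ are asymptotic to $e\,\phi(e)/4$. Second, $\kappa(e)\ne0$ for every prime $e\equiv3\bmod4$, because $\kappa(e)$ is then congruent to $e(e-1)/4\notin\ZZ$ modulo $\ZZ$.

For primes $p$ we have $G(p)=\kappa(p)=o(p^2)$. By Dirichlet's theorem, the quasi-polynomial has degree at most one on every residue class prime to $N$. Fix a prime $e\equiv3\bmod4$ that does not divide $N$. Then $G(ep)=O(p)$ as $p\to\infty$. But $G(ep)=p^2\kappa(e)+e^2\kappa(p)+\kappa(ep)=p^2\kappa(e)+o(p^2)$, a contradiction.
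\end{proof}

\end{document}
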